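\documentclass[reprint,amsmath,amssymb,nofootinbib,aps,prd]{revtex4-1}
\usepackage{hyperref}

\newcommand{\ha}{\hat{\alpha}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Constraints on the Regularized 4D Einstein-Gauss-Bonnet Theory of Gravity\\ from Tidal Fields and Dark Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing upper limits on the coupling $\ha$ of regularized 4-dimensional Einstein-Gauss-Bonnet gravity are $10^{10}\,{\rm m}^2$ from satellite orbits, and $10^{7}$--$10^{8}\,{\rm m}^2$ from compact objects. We show that they become far stronger if the scalar field around ordinary bodies is required to be stable. For any weakly gravitating, slowly moving system, and for any static star, we find the only quasi-stationary scalar profile that can be stable and match onto cosmology. It is stable if and only if $\ha>0$ and the square of the cosmological scalar velocity, $C^2$, exceeds a threshold set by the tidal field. The same velocity produces dark radiation in proportion to $\ha C^4$, which is limited by the cosmic microwave background. The Earth then gives $\ha\lesssim 2\times10^{-12}\,{\rm m}^2$, and neutron stars give $0\le\ha\lesssim 2\times 10^{-39}\,{\rm m}^2$, an improvement of about 46 orders of magnitude. A separate local argument, which places no symmetry or boundary conditions on the scalar profile, gives $\ha\lesssim 7\times10^{-32}\,{\rm m}^2$.
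\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Bonnet invariant, $\mathcal G=R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}-4R_{\mu\nu}R^{\mu\nu}+R^2$, has no effect on the dynamics of a four-dimensional metric when it appears alone in the action \cite{Lovelock}. Following a proposal of Glavan and Lin \cite{Glavan}, it was found that a regularized limit $D\to4$ does leave something behind, namely a scalar-tensor theory with a single new constant, $\ha$ \cite{Fernandes,Hennigar,LuPang,Kobayashi}. This is regularized {\it 4D Einstein-Gauss-Bonnet} (4DEGB) gravity. Its action also describes the trace anomaly \cite{Komargodski}, and its solutions are reviewed in Ref.~\cite{Review}.

Clifton, Carrilho, Fernandes and Mulryne \cite{Clifton} confronted this theory with a wide range of data. They obtained $|\ha|\lesssim10^{10}\,{\rm m}^2$ from the LAGEOS satellites, and the indicative range $0\lesssim\ha\lesssim10^8\,{\rm m}^2$ from inflation and black hole mergers. Charmousis {\it et al.} \cite{Charmousis} later found $\ha\gtrsim-10^{-30}\,{\rm m}^2$ from atomic nuclei, and $\ha\lesssim 5.9\times10^7\,{\rm m}^2$ if the lighter object in GW190814 was a black hole. The post-Newtonian analysis was refined in Ref.~\cite{Toniato}. Zanoletti {\it et al.} \cite{Zanoletti} used the cosmic microwave background (CMB) to constrain the product $\ha C^4$, where $C$ is the integration constant that sets the velocity of the cosmological scalar. As long as $C$ can vanish, this last result says nothing about $\ha$.

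A second line of work concerns the health of the solutions. The scalar is strongly coupled in flat space, and in cosmologies with $C=0$ \cite{Kobayashi,Bonifacio}. With a time-independent scalar, spherical black holes \cite{Tsujikawa} and neutron stars \cite{Minamitsuji} are both strongly coupled and unstable. A related instability of screened sources in Horndeski theory was found in Ref.~\cite{Koyama}. One response has been to enlarge the theory \cite{Qiu}. These results do not depend on the size of $\ha$, however, and they do not cover bodies placed in a universe with $C\neq0$.

Here we connect the two lines of work. We show that a large enough $C$ removes both problems around material bodies, and we determine exactly how large it must be. A lower limit on $|C|$ then turns the CMB measurement into an upper limit on $\ha$. The idea that a shift-symmetric scalar carries its cosmological velocity into local systems, with observable consequences, is taken from Ref.~\cite{Babichev}. Our comparison arguments are of a type that is standard for Hessian equations \cite{CNS,GT}.

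Section \ref{sec:fe} puts the scalar field equation into a convenient form and states our assumptions. Section \ref{sec:weak} treats arbitrary weak-field sources, and Section \ref{sec:stars} treats relativistic stars. The constraints are obtained in Section \ref{sec:obs}, and their scope is discussed in Section \ref{sec:disc}.

We set $G=c=1$. Greek indices refer to space-time and Latin indices to space, and all fields are taken to be smooth.

\section{Field Equations and Conditions for Stability}
\label{sec:fe}

In this section we write the scalar equation and its linearization in terms of one tensor, and recall the cosmological solution.

\subsection{Gravitational Field Equations}

In the conventions of Ref.~\cite{Clifton}, the gravitational action is
\begin{align}\nonumber
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[R&-\ha\big(\phi\,\mathcal G-4G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\\
&-4\Box\phi(\nabla\phi)^2-2(\nabla\phi)^4\big)\big] ,\label{action}
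\end{align}
and matter couples minimally to $g_{\mu\nu}$. Let $\tilde g_{\mu\nu}=e^{2\phi}g_{\mu\nu}$. Then $\delta S/\delta\phi=-\ha\sqrt{-\tilde g}\,\tilde{\mathcal G}/16\pi$ \cite{Fernandes,Hennigar}, so for every $\ha\ne0$ the scalar equation is $\tilde{\mathcal G}=0$.

The Schouten tensor of $\tilde g_{\mu\nu}$ is
\begin{align}\nonumber
A_{\mu\nu}={}&\tfrac12R_{\mu\nu}-\tfrac1{12}Rg_{\mu\nu}-\nabla_\mu\nabla_\nu\phi\\
&+\nabla_\mu\phi\nabla_\nu\phi-\tfrac12(\nabla\phi)^2g_{\mu\nu}\,.\label{A}
\end{align}
Write $\sigma_2(A)=\frac12[({\rm tr}A)^2-{\rm tr}(A^2)]$, with traces taken using $g_{\mu\nu}$, and let $W^2$ be the square of the Weyl tensor. The usual decomposition of the Gauss-Bonnet invariant (see e.g.\ Ref.~\cite{CGY}) turns the scalar equation into
\begin{equation}\label{E}
\E\equiv\tfrac1{16}e^{4\phi}\tilde{\mathcal G}=\sigma_2(A)+\tfrac1{16}W^2=0\,.
\end{equation}

The metric equations are those of general relativity (GR), corrected by $\ha$ times a tensor that is quadratic in $A_{\mu\nu}$ and the curvature. If $\mathcal K$ denotes the size of these quantities, the correction is of order $\ha\mathcal K^2$.

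\subsection{Scalar Perturbations}
\label{sec:pert}

Under $\phi\to\phi+\varphi$ we have $\delta A_{\mu\nu}=-\tilde\nabla_\mu\tilde\nabla_\nu\varphi$. Define
\begin{equation}\label{Z}
Z^{\mu\nu}=({\rm tr}A)\,g^{\mu\nu}-A^{\mu\nu}=-\tfrac12e^{4\phi}\tilde G^{\mu\nu}\,,
\end{equation}
where the indices of $\tilde G^{\mu\nu}$ are raised with $\tilde g^{\mu\nu}$. The contracted Bianchi identity gives
\begin{equation}\label{lin}
\delta\E=Z^{\mu\nu}\delta A_{\mu\nu}=-\nabla_\mu\left(Z^{\mu\nu}\nabla_\nu\varphi\right),
\end{equation}
whether or not $\phi$ is a solution. The quadratic action is therefore
\begin{equation}\label{S2}
S^{(2)}=-\frac{\ha}{2\pi}\int d^4x\sqrt{-g}\;Z^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\,.
\end{equation}

We have held the metric fixed here. A short-wavelength $\varphi$ induces a metric perturbation of order $\ha\mathcal K\varphi$, which changes $Z^{\mu\nu}$ by an amount of order $\ha\mathcal K^2$. We work to leading order in $\ha\mathcal K$, and will check that this parameter is of order $10^{-12}$ or less in each application.

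We call a solution {\it hyperbolic} if $Z^{00}\neq0$ and the equation $Z^{\mu\nu}k_\mu k_\nu=0$ has two distinct real roots $k_0$ for every real $k_i\ne0$, at every point. Where $Z^{0i}=0$, this means that $Z^{ij}$ is definite, with sign opposite to that of $Z^{00}$. Complex roots correspond to a gradient instability, whose growth rate increases in proportion to $|{\bf k}|$. This rate is independent of $\ha$, which only multiplies Eq.~(\ref{S2}). We call a hyperbolic solution {\it stable} if it is also free of ghosts, so that $\ha Z^{00}<0$.

\subsection{Decomposition in the Optical Metric}

A static metric can be written as
\begin{equation}\label{static}
ds^2=N^2\left(-dt^2+\gamma_{ij}dx^idx^j\right),
\end{equation}
where $\gamma_{ij}$ is the optical metric. Both $\sqrt{-g}\,\E$ and $\sqrt{-g}\,Z^{\mu\nu}$ depend only on $\tilde g_{\mu\nu}$. From now on we therefore evaluate $\E$ and $Z^{\mu\nu}$ using the metric in brackets, together with the field
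\begin{equation}
\chi=\phi+\ln N\,.
\end{equation}

Let $D_i$ be the covariant derivative of $\gamma_{ij}$, and let $K_{ij}$ be minus its Einstein tensor, with trace $K$. For a unit vector $n^i$, the number $K_{ij}n^in^j$ is the sectional curvature of the plane orthogonal to $n^i$. With $\chi_i=D_i\chi$, Eq.~(\ref{A}) becomes
\begin{align}
\Theta\equiv A^0{}_0={}&-\tfrac16K+\ddot\chi-\tfrac12\dot\chi^2-\tfrac12|D\chi|^2\,,\label{Theta}\\
V_i\equiv A_{0i}={}&-D_i\dot\chi+\dot\chi\chi_i\,,\label{V}\\
A_{ij}={}&\tfrac13K\gamma_{ij}-\tfrac12K_{ij}-D_iD_j\chi\nonumber\\
&+\chi_i\chi_j+\tfrac12\left(\dot\chi^2-|D\chi|^2\right)\gamma_{ij}\,.
\end{align}
It is useful to introduce $B_{ij}=A_{ij}+\frac12\Theta\gamma_{ij}$, which is
\begin{align}\nonumber
B_{ij}={}&\tfrac14\left(K+2\ddot\chi+\dot\chi^2-3|D\chi|^2\right)\gamma_{ij}\\
&-\tfrac12K_{ij}-D_iD_j\chi+\chi_i\chi_j\,.\label{B}
\end{align}
Equations (\ref{E}) and (\ref{Z}) then take the form
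\begin{gather}
\E=\sigma_2(B)-\tfrac34\Theta^2+|V|^2+\tfrac1{16}W^2\,,\label{EB}\\
Z^{00}=-A^k{}_k\,,\quad Z^{0i}=V^i\,,\quad Z_{ij}=B^k{}_k\gamma_{ij}-B_{ij}\,.\label{ZB}
\end{gather}

\subsection{Cosmological Background}

In a spatially flat Friedmann universe, with $a=1$ today, the field equations give \cite{Kobayashi,Zanoletti}\footnote{Our $C$ is that of Ref.~\cite{Clifton}. It is called $A$ in Ref.~\cite{Zanoletti}, up to a sign.}
\begin{equation}\label{frw}
\dot\phi=-H+\frac Ca\,,\qquad H^2+\ha H^4=\frac{8\pi}3\rho+\frac{\ha C^4}{a^4}\,.
\end{equation}
Thus $\phi+\ln a$ grows linearly in conformal time, at the rate $C$, and the scalar gravitates as dark radiation.

Our constraints rest on two physical assumptions. The first is that the scalar around observed bodies is stable. The second is that it is {\it quasi-stationary}: apart from its uniform cosmological drift, it varies only on the time scale of the motion of its sources. The latter is the slow-motion assumption of Ref.~\cite{Clifton}, extended to $C\ne0$.

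\section{Weak Field Gravity}
\label{sec:weak}

We now determine when a post-Newtonian system admits a stable scalar. No symmetry is assumed of either the matter or the scalar.

\subsection{The Perturbed Scalar Equation}

Let $\eta$ be the typical velocity of the sources, and let $U\sim\eta^2$ be the Newtonian potential, so that $g_{00}=-1+2U$ and $g_{ij}=(1+2U)\delta_{ij}$. We write
\begin{equation}
\phi=qt+\delta\phi\,,
\end{equation}
with $\delta\phi\sim\eta^2$. A time derivative of $U$ or $\delta\phi$ adds one power of $\eta$, and we count $q^2$ as being of the same order as $U_{,ij}$.

We allow two types of boundary condition. For an isolated system, $U$ and $\delta\phi$ tend to zero at infinity together with their first two derivatives. For a region of an expanding universe, they are periodic. In the second case $t$ is conformal time and the scale factor is absorbed by $\phi\to\phi+\ln a$, so Eq.~(\ref{frw}) identifies
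\begin{equation}\label{qC}
q=C\,.
\end{equation}
A term in $\delta\phi$ that is linear in ${\bf x}$, as would be produced by motion relative to the cosmic frame, drops out of Eqs.~(\ref{weak})--(\ref{Zweak0}) below and can be subtracted.

Time derivatives of the potentials, and $g_{0i}$, first enter $A_{\mu\nu}$ at order $\eta^3$. We may therefore use Eqs.~(\ref{Theta})--(\ref{ZB}) at each instant, with $\ln N=-U$ and $\gamma_{ij}=(1+4U)\delta_{ij}$. To leading order $V_i=0$, and
\begin{gather*}
K_{ij}=2\left(U_{,ij}-\delta_{ij}\nabla^2U\right),\qquad B_{ij}=\tfrac14q^2\delta_{ij}-\delta\phi_{,ij}\,,\\
\Theta=\tfrac23\nabla^2U-\tfrac12q^2\,,\qquad W^2=8U_{,ij}U_{,ij}-\tfrac83(\nabla^2U)^2\,.
\end{gather*}
At order $\eta^4$, the equation $\E=0$ is then
\begin{align}\nonumber
\delta\phi_{,ij}\delta\phi_{,ij}&-(\nabla^2\delta\phi)^2+q^2\nabla^2\delta\phi\\
&=U_{,ij}U_{,ij}-(\nabla^2U)^2+q^2\nabla^2U\,,\label{weak}
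\end{align}
and perturbations are governed by
\begin{align}
Z_{ij}&=\tfrac12q^2\delta_{ij}+\delta\phi_{,ij}-\delta_{ij}\nabla^2\delta\phi\,,\label{Zweak}\\
Z^{00}&=-\tfrac32q^2+\nabla^2(\delta\phi+U)\,.\label{Zweak0}
\end{align}
For $q=0$, Eq.~(\ref{weak}) is the equation of Ref.~\cite{Clifton}, which is solved by $\delta\phi=\pm U$. The solution $\delta\phi=U$ survives for all $q$. The equation is non-linear, however, so we must also deal with solutions that we cannot write down.

\subsection{Uniqueness of the Hyperbolic Solution}
\label{sec:unique}

Let $\delta\phi$ be any hyperbolic solution. Then $Z_{ij}$ is definite, and by continuity it has the same sign everywhere.

We first show that $q\neq0$ and that this sign is positive. In the periodic case both statements follow because the spatial average of $Z_{ij}$ is $\frac12q^2\delta_{ij}$. In the isolated case suppose that $q=0$. Then $Z_{33}=-\delta\phi_{,11}-\delta\phi_{,22}$ has a fixed non-zero sign on the plane $x^3=0$. This is impossible, since a bounded subharmonic or superharmonic function on a plane is constant. Hence $q\ne0$, and the limit at infinity shows that $Z_{ij}>0$.

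Now set $u=\delta\phi-U$, and let $Z^{(0)}_{ij}$ be the value of $Z_{ij}$ when $u=0$. Since $\partial_iZ_{ij}=0$ identically, Eq.~(\ref{weak}) can be rearranged as
\begin{equation}\label{div}
\partial_i\left(P_{ij}\,\partial_ju\right)=0\,,\qquad P_{ij}=\tfrac12\left(Z_{ij}+Z^{(0)}_{ij}\right).
\end{equation}
There are two cases to consider.

Suppose first that $u$ attains its infimum. At any point where it does so, the matrix $u_{,ij}$ is positive semi-definite, and hence so is
\begin{equation}\label{order}
Z^{(0)}_{ij}-Z_{ij}=\delta_{ij}\nabla^2u-u_{,ij}\,.
\end{equation}
It follows that $P_{ij}>0$ at this point, and therefore nearby. There Eq.~(\ref{div}) is a linear elliptic equation for $u$, with no undifferentiated term. The strong maximum principle states that a solution of such an equation with an interior minimum is constant (Theorem 3.5 of Ref.~\cite{GT}). The set on which $u$ takes its minimum value is thus open as well as closed, and $u$ is constant everywhere.

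Suppose instead that the infimum is not attained. The system must then be isolated, with $u>0$ everywhere. Since $P_{ij}\to\frac12q^2\delta_{ij}$, we have $P_{ij}>0$ outside some closed ball. By Sard's theorem we can choose a regular value $\epsilon>0$ of $u$ that is smaller than the minimum of $u$ on this ball. The region $u\ge\epsilon$ is compact, and its boundary is a smooth surface lying outside the ball, with outward normal $n_i=-\partial_iu/|\nabla u|$. Integrating Eq.~(\ref{div}) over this region gives
\begin{equation}
\oint P_{ij}n_in_j\,|\nabla u|\,dS=0\,.
\end{equation}
This is a contradiction, because the integrand is positive.

\subsection{The Stability Criterion}

Up to a constant, the only candidate is therefore $\delta\phi=U$. For this solution $Z^{00}=-Z_{kk}$, so positivity of $Z_{ij}$ implies $Z^{00}<0$. We have proved the following.

{\it A weak-field system admits a hyperbolic scalar if and only if the matrix}
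\begin{equation}\label{critweak}
q^2\delta_{ij}+2\left(U_{,ij}-\delta_{ij}\nabla^2U\right)
\end{equation}
{\it is positive definite everywhere. The solution is then $\phi=qt+U$, up to a constant, and it is stable if and only if $\ha>0$.}

In vacuum, this says that $q^2$ must exceed twice the largest eigenvalue of the tidal tensor $-U_{,ij}$. Outside a spherical body the eigenvalues of (\ref{critweak}) are $q^2+4M/r^3$ in the radial direction, and $q^2-2M/r^3$ in the two angular directions. We therefore need
\begin{equation}\label{qweak}
q^2>\frac{2M}{r^3}
\end{equation}
at every exterior radius. The criterion (\ref{critweak}) holds point by point, so the rest of the Universe enters it only through the tidal field that it produces at the body.

\section{Relativistic Stars}
\label{sec:stars}

The largest tidal fields outside material bodies are those of neutron stars. In this section we remove the weak-field approximation, and then the boundary conditions.

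\subsection{An Exact Solution}

Consider a static, asymptotically flat space-time without horizons, of any shape, with $N\to1$ and $K_{ij}\to0$ at infinity. We look for solutions
\begin{equation}
\chi=qt+u({\bf x})\,,
\end{equation}
where $u$ and its first two derivatives vanish at infinity. The constant $q$ is inherited from the surrounding weak-field region, so that $q=C\neq0$. Equations (\ref{V})--(\ref{ZB}) give
\begin{align}
Z^{00}={}&-\tfrac12(K+3q^2)+D^2u+\tfrac12|Du|^2\,,\\
Z^{0i}={}&q\,u^i\,,\label{Z0i}\\
Z_{ij}={}&\tfrac12\left(K_{ij}+q^2\gamma_{ij}\right)+D_iD_ju-\gamma_{ij}D^2u\nonumber\\
&-u_iu_j-\tfrac12|Du|^2\gamma_{ij}\,.\label{Zstat}
\end{align}

The choice $u=0$ is always a solution. For $q=0$ this is because the Riemann tensor of $-dt^2+\gamma_{ij}dx^idx^j$ has no time components, whereas $\mathcal G$ involves antisymmetrization over four indices. For other $q$ we put $\varphi=t\,\delta q$ in Eq.~(\ref{lin}), and find $\partial\E/\partial q=-\partial_tZ^{00}-D_iZ^{0i}=0$. Hence
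\begin{equation}\label{exact}
\phi=qt-\ln N
\end{equation}
solves the scalar equation on every static space-time.

In spherical symmetry this branch was noted in Ref.~\cite{Charmousis}, and set aside because the metric it generates is not exactly asymptotically flat when $q\ne0$. That is to be expected of a field that carries the dark radiation in Eq.~(\ref{frw}). The associated curvature, $\ha q^4$, is smaller than $H_0^2$ and is negligible near a star. The use of the optical metric is also familiar from calculations of anomalous stress tensors \cite{Page}.

\subsection{Uniqueness and Stability}

Along the path $\chi=qt+\lambda u$, Eq.~(\ref{Zstat}) gives
\begin{align*}
Z^{(\lambda)}_{ij}={}&(1-\lambda)Z^{(0)}_{ij}+\lambda Z_{ij}\\
&+\lambda(1-\lambda)\left(u_iu_j+\tfrac12|Du|^2\gamma_{ij}\right).
\end{align*}
Integrating Eq.~(\ref{lin}) from $\lambda=0$ to $\lambda=1$ then yields the identity
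\begin{equation}\label{divstat}
\E=-D_i\left(P^{ij}D_ju\right),
\end{equation}
where now
\begin{equation*}
P_{ij}=\tfrac12\left(Z_{ij}+Z^{(0)}_{ij}\right)+\tfrac14|Du|^2\gamma_{ij}\,.
\end{equation*}

Let $u$ be a hyperbolic solution. Then $Z^{00}<0$ everywhere, since it cannot vanish and tends to $-\frac32q^2$. At a minimum of $u$ we have $Z^{0i}=0$, by Eq.~(\ref{Z0i}), so hyperbolicity gives $Z_{ij}>0$ there. At the same point $Z^{(0)}_{ij}-Z_{ij}=\gamma_{ij}D^2u-D_iD_ju$ is positive semi-definite, and so $P_{ij}>0$. Finally, $P_{ij}\to\frac12q^2\gamma_{ij}$ at infinity. These are the only properties that were needed in the two cases of Section \ref{sec:unique}, and the same steps give $u=0$.

On this solution, Eq.~(\ref{S2}) has the conserved energy
\begin{equation*}
\frac{\ha}{4\pi}\int d^3x\sqrt\gamma\left[(K+3q^2)\dot\varphi^2+(K^{ij}+q^2\gamma^{ij})\varphi_i\varphi_j\right].
\end{equation*}
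The coefficient of $\dot\varphi^2$ is the trace of the gradient matrix, so we reach the following conclusion.

{\it A static star admits a hyperbolic stationary scalar that approaches $qt$ if and only if all sectional curvatures of its optical metric exceed $-q^2$. The solution is then given by Eq.~(\ref{exact}), and it is stable if and only if $\ha>0$.}

When these conditions hold the energy is positive for perturbations of every wavelength, and the kinetic term vanishes nowhere. The three squared sound speeds are positive and add up to one, so propagation is also subluminal. Both of the problems found in Ref.~\cite{Minamitsuji} are then absent.

For the Schwarzschild exterior we write $\mu=M/r$ and $f=N^2=1-2\mu$. The optical metric is $dx^2+\ell^2d\Omega^2$, where $dx=dr/f$ and $\ell=r/\sqrt f$. With a prime denoting $d/dx$, we have $\ell'=(1-3\mu)/\sqrt f$. The radial and angular eigenvalues of $K_{ij}$ are
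\begin{align}
K_\parallel&=\frac{1-\ell'^2}{\ell^2}=\frac{4\mu-9\mu^2}{r^2}\,,\label{Kpar}\\
K_\perp&=-\frac{\ell''}{\ell}=-\frac{2\mu-3\mu^2}{r^2}\,.\label{Kperp}
\end{align}
Stability therefore requires
\begin{equation}\label{qstar}
q^2>\frac{2M}{r^3}\left(1-\frac{3M}{2r}\right)
\end{equation}
at every radius outside the star, whatever its equation of state. If the inequality is reversed at some $r>9M/4$, then $Z_{ij}$ has eigenvalues of both signs there and short-wavelength modes grow. No change of time coordinate restores hyperbolicity everywhere, because $Z^{\mu\nu}$ is degenerate on the sphere where $K_\perp=-q^2$.

\subsection{A Bound Without Boundary Conditions}

The argument above is global, and one might ask whether a different environment could stabilize the scalar near a star. It turns out that the vacuum region close to the star is enough, by itself, to force a large time derivative. We prove the following in Appendix \ref{app}.

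{\it Let $r_0\ge5M$, and define}
\begin{equation}\label{omega}
\omega=\frac{M^2}{3r_0^3}\,,\qquad L=\frac1{2\omega}\,.
\end{equation}
{\it Let $\phi$ be any solution of Eq.~(\ref{E}) on the Schwarzschild shell $r_0\le r\le L$. If $Z_{ij}$ is positive definite throughout the shell at some instant, then at that instant}
\begin{equation}\label{local}
\max\left\{\dot\phi^2,\ |\ddot\phi|,\ |D\dot\phi|\right\}>\omega^2
\end{equation}
{\it somewhere in the shell.}

Here $\phi$ may depend arbitrarily on time and angle, and nothing is assumed about the regions inside or outside the shell. For $\ha>0$, the hypothesis says that perturbations have positive gradient energy in the rest frame of the star. This follows from stability wherever $Z^{0i}=0$, and otherwise also excludes a supersonic flow of the scalar. For a stationary field, Eq.~(\ref{local}) reduces to
\begin{equation}\label{qlocal}
q^2>\frac{M^4}{9r_0^6}\,.
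\end{equation}

\section{Observational Constraints}
\label{sec:obs}

Each of Eqs.~(\ref{qweak}), (\ref{qstar}) and (\ref{qlocal}) has the form $C^2>q_*^2$. We now combine these lower limits with cosmological data.\\

{\it Dark Radiation:} From the CMB, Zanoletti {\it et al.} find \cite{Zanoletti}
\begin{equation}
\ha C^4/H_0^2=(-9\pm6)\times10^{-6}\,.
\end{equation}
Their analysis is performed at small $\ha$ with $\ha C^4$ held fixed, which is the regime that we need. We adopt $|\ha|C^4<3\times10^{-5}H_0^2$, which covers three times the quoted uncertainty on both sides. With $H_0=2.4\times10^{-18}\,{\rm s}^{-1}$, this gives
\begin{equation}\label{master}
|\ha|<\frac{2\times10^{-57}\,{\rm m}^{-2}}{C^4}<\frac{2\times10^{-57}\,{\rm m}^{-2}}{q_*^4}\,.
\end{equation}

{\it The Earth:} Taking $M=4.435\times10^{-3}\,{\rm m}$ and $r=6.4\times10^6\,{\rm m}$ in Eq.~(\ref{qweak}) gives $q_*^2=3.4\times10^{-23}\,{\rm m}^{-2}$. The oblateness of the Earth and the tides of other bodies change this by less than one per cent. Hence
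\begin{equation}\label{earth}
|\ha|\lesssim2\times10^{-12}\,{\rm m}^2\,.
\end{equation}
For $C^2\le q_*^2$, the expansion parameter $|\ha|\mathcal K$ of Section \ref{sec:pert} is at most of order $10^{-12}$ over the whole range $|\ha|\lesssim10^{10}\,{\rm m}^2$ left open by Ref.~\cite{Clifton}.\\

{\it Sirius B:} This white dwarf has mass $1.018\,M_\odot$ and radius $0.0081\,R_\odot$ \cite{Bond}, and is well within the weak-field regime. At $r=5.7\times10^6\,{\rm m}$ we have $q_*^2=1.6\times10^{-17}\,{\rm m}^{-2}$, so that
\begin{equation}
|\ha|\lesssim8\times10^{-24}\,{\rm m}^2\,.
\end{equation}

{\it Neutron Stars:} Equation (\ref{earth}) implies $|\ha|\mathcal K\lesssim10^{-20}$ at the curvatures of a neutron star. We may therefore use the Schwarzschild exterior, along with masses and radii inferred using GR.

Pulsar B of the double pulsar PSR J0737$-$3039 has mass $1.249\,M_\odot$ and a spin period of $2.77\,{\rm s}$, and lies about $9\times10^8\,{\rm m}$ from its companion \cite{Kramer}. It is static and isolated to a very good approximation. Neutron stars of similar mass have radii of $11.9\pm1.4\,{\rm km}$ at 90\% credibility \cite{Abbott}, so we take $r=14\,{\rm km}$ to be outside the star. Equation (\ref{qstar}) gives $q_*^2=1.1\times10^{-9}\,{\rm m}^{-2}$, and therefore
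\begin{equation}\label{ns}
|\ha|\lesssim2\times10^{-39}\,{\rm m}^2\,.
\end{equation}

The local result (\ref{qlocal}), with $r_0=14\,{\rm km}$, involves only the region $r\le1.2\times10^3\,{\rm km}$. The tidal field of the companion is there less than $10^{-8}$ of that of the star. We find $q_*^2=1.7\times10^{-13}\,{\rm m}^{-2}$, and so
\begin{equation}\label{nslocal}
\ha\lesssim7\times10^{-32}\,{\rm m}^2\,.
\end{equation}

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
System & Lower bound & Upper bound\\
 & on $C^2/{\rm m}^{-2}$ & on $\ha/{\rm m}^2$\\
\hline\hline
Neutron star & $1.1\times10^{-9}$ & $2\times10^{-39}$\\
\hline
Neutron star (local) & $1.7\times10^{-13}$ & $7\times10^{-32}$\\
\hline
Sirius B & $1.6\times10^{-17}$ & $8\times10^{-24}$\\
\hline
Earth & $3.4\times10^{-23}$ & $2\times10^{-12}$\\
\hline\hline
GW190814 \cite{Charmousis} & -- & $6\times10^{7}$\\
\hline
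LAGEOS \cite{Clifton} & -- & $10^{10}$\\
\hline
\end{tabular}
\end{center}
\caption{\label{table}Limits obtained here (first four rows), compared with earlier ones. The new limits assume a stable, quasi-stationary scalar, and use the CMB result of Ref.~\cite{Zanoletti}.}
\end{table}

\section{Discussion}
\label{sec:disc}

We have found a necessary and sufficient condition for the scalar of regularized 4DEGB gravity to be stable around weak-field systems and static stars. The cosmological scalar must move fast enough to overcome the local tidal field, and the energy in this motion is acceptable only if the coupling is extremely small. Table \ref{table} lists the resulting limits. Since every hyperbolic solution is a ghost when $\ha<0$, the range that remains is
\begin{equation}
0\le\ha\lesssim2\times10^{-39}\,{\rm m}^2\,.
\end{equation}

The corrections to GR are then of order $10^{-45}$ or less at the curvature scale of any object of a solar mass or more. In particular, the couplings of order ${\rm km}^2$ that are used in models of heavy compact stars are incompatible with a stable scalar. Couplings of order the Planck area, $\ell_{\rm P}^2$, as suggested by the trace anomaly, are not excluded.

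A dimensional estimate indicates that the instability is within the reach of the classical theory. Comparing Eq.~(\ref{S2}) with the cubic term in the action gives a strong-coupling length of order $\mathcal K^{-1/2}(\ell_{\rm P}^2/\ha)^{1/6}$. For a neutron star this is a metre or less over the whole excluded range of $\ha$, which is much smaller than the star.

Our limits differ in kind from those based on orbital motion, because they combine data with a requirement of consistency. If that requirement is dropped, one must accept backgrounds on which the scalar has no well-posed evolution. We have also assumed quasi-stationarity, and have not proved that the scalar relaxes to such a state. Equation (\ref{local}) shows what an alternative with positive gradient energy would involve: near a neutron star, the scalar would have to vary perpetually on a time scale shorter than $1/\omega\approx8\,{\rm ms}$. We have not studied non-linear stability or black holes, either of which could restrict the theory further. Finally, the results concern the action (\ref{action}). They need not hold if further scalar terms are added, and they do not apply to the Lorentz-violating formulation of Ref.~\cite{Aoki}.

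\appendix

\section{Proof of the Local Bound}
\label{app}

Suppose that, at some instant, $Z_{ij}>0$ and
\begin{equation}\label{hyp}
\dot\chi^2,\ |\ddot\chi|,\ |D\dot\chi|\le\omega^2
\end{equation}
throughout the shell. We will construct a radial function $\bar u$ such that $\chi-\bar u$ can have no minimum on a closed sub-shell, which is impossible.

In this appendix we set $q^2=3\omega^2$, so that $2\ddot\chi+\dot\chi^2\le q^2$. On the shell we have $\mu\le\frac15$, and hence
\begin{equation}\label{ranges}
\tfrac12<\ell'<1\,,\qquad\frac\mu f\le\frac13\,,\qquad1-\ell'^2=4\mu-\frac{\mu^2}f\,.
\end{equation}
Equations (\ref{Kpar}) and (\ref{Kperp}) give $K=-3\mu^2/r^2$. The Weyl term in Eq.~(\ref{EB}) is $W^2/16=3\mu^2/\ell^4$.\\

{\it The comparison function:} For a radial field $\bar\chi=qt+\bar u(x)$, put $p=-\ell\bar u'$. Equation (\ref{divstat}) becomes
\begin{equation}\label{F}
\bar\E=\frac1{2\ell^2}\frac{dF}{dx}\,,\quad F(x,p)=\frac p\ell\left[1+q^2\ell^2-(p-\ell')^2\right].
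\end{equation}
By Eq.~(\ref{B}), the angular eigenvalue of $\bar B_{ij}$ is
\begin{equation}\label{s}
s(x,p)=\frac{1-\ell'^2+q^2\ell^2+4\ell'p-3p^2}{4\ell^2}=\frac1{4\ell}\frac{\partial F}{\partial p}\,.
\end{equation}
This has a single positive zero, $p_+(x)>\frac23$. As $p$ goes from $0$ to $p_+$, the function $F$ increases from $0$ to a maximum value $F_+(x)$.

Let $x_0$ correspond to $r_0$, and let $F_0$ be the value of $F$ there at $p=\frac23\mu$. Equation (\ref{ranges}) gives
\begin{equation*}
\ell F_0>\tfrac23\mu^2\left(4-\tfrac13+\tfrac23-\tfrac4{45}\right)>2.8\,\mu^2\,.
\end{equation*}
At this radius $\mu^2/\ell=3\omega\sqrt f$, with $f\ge\frac35$. Therefore $6.5\,\omega<F_0<F_+(x_0)$. Now define
\begin{equation}
\bar F(x)=F_0-22\,\omega^4\int_{x_0}^x\ell^2\,dx\,.
\end{equation}
Since $\ell'>\frac12$, the integral is less than $\frac23L^3$ as long as $\ell\le L$. In this range $\bar F>(6.5-\frac{11}6)\,\omega>4.6\,\omega$.

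The sphere $\ell=L$ lies within the shell, and on it $q^2\ell^2=\frac34$. Writing $d=p-\ell'$, we find there that
\begin{equation*}
F_+\le\frac1L\max_{d\ge-1}\,(1+d)\left(\tfrac74-d^2\right)=\frac9{4L}=4.5\,\omega\,.
\end{equation*}
There is consequently a first point $x_1>x_0$, inside the shell, at which $\bar F=F_+$.

On $[x_0,x_1]$ define $\bar p\in(0,p_+]$ by $F(x,\bar p)=\bar F(x)$, and let $\bar u'=-\bar p/\ell$. Then $\bar u$ is $C^1$ on $[x_0,x_1]$, is smooth for $x<x_1$, and satisfies
\begin{equation}\label{barrier}
\bar p(x_0)=\tfrac23\mu\,,\quad\bar p(x_1)=p_+\,,\quad\bar\E=-11\,\omega^4\,.
\end{equation}

Consider a point at which $\chi-\bar u$ takes its minimum over $x_0\le x\le x_1$, and let $p=-\ell\chi'$ at this point. The angular gradient of $\chi$ vanishes there, and its Hessian on the sphere is positive semi-definite. By Eqs.~(\ref{B}) and (\ref{hyp}), both eigenvalues of the angular $2\times2$ block of $B_{ij}$ are then at most $s(x,p)$. The trace of this block is $Z_{xx}>0$, so
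\begin{equation}\label{spos}
s(x,p)>0\,.
\end{equation}
We now exclude each possible location of the minimum.\\

{\it The outer boundary:} Here $\chi'\le\bar u'$, so $p\ge p_+$. This gives $s\le0$, contrary to Eq.~(\ref{spos}).\\

{\it The interior:} Here $D_i\chi=D_i\bar u$, and $D_iD_j(\chi-\bar u)$ is positive semi-definite. By Eq.~(\ref{B}), so is $Y=\bar B-B$. It follows that
\begin{equation*}
\sigma_2(\bar B)-\sigma_2(B)=Z^{ij}Y_{ij}+\sigma_2(Y)\ge0\,.
\end{equation*}
Equation (\ref{EB}) then gives
\begin{equation}\label{compare}
0=\E\le\bar\E+\tfrac34\left(\bar\Theta^2-\Theta^2\right)+|V|^2-|\bar V|^2\,.
\end{equation}
Let $y=|\bar u'|/\omega$. From Eqs.~(\ref{Theta}) and (\ref{hyp}) we have $\Theta=\bar\Theta+z\omega^2$ with $0\le z\le\frac52$. Since $K<0$, we also have $-2\bar\Theta\le(3+y^2)\omega^2$. Hence
\begin{equation*}
\bar\Theta^2-\Theta^2\le\left[(3+y^2)z-z^2\right]\omega^4\le\left(\tfrac94+\tfrac52y^2\right)\omega^4\,.
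\end{equation*}
Equation (\ref{V}) gives $|V|\le(1+y)\omega^2$ and $|\bar V|^2=3y^2\omega^4$. The right-hand side of Eq.~(\ref{compare}) is therefore at most
\begin{equation*}
\left(-11+\tfrac{43}{16}+2y-\tfrac18y^2\right)\omega^4\le-\tfrac5{16}\,\omega^4\,,
\end{equation*}
which is a contradiction.\\

{\it The inner boundary:} Here $\chi'\ge\bar u'$, so $p\le\frac23\mu$. Let $b_1\le b_2\le b_3$ be the eigenvalues of $B_{ij}$. Positivity of $Z_{ij}$ means that $b_1+b_2>0$, and interlacing with the eigenvalues of the angular block gives $0<b_2\le s$. Thus
\begin{equation*}
\sigma_2(B)=(b_1+b_2)(b_2+b_3)-b_2^2>-s^2\,,
\end{equation*}
and Eq.~(\ref{EB}) requires
\begin{equation}\label{need}
(\ell^2s)^2+\tfrac34(\ell^2\Theta)^2>3\mu^2\,.
\end{equation}
At $r_0$ we have $q^2\ell^2=\mu^4/3f\le\mu^2/f$. Equations (\ref{Theta}), (\ref{hyp}), (\ref{ranges}) and (\ref{s}) then give
\begin{equation*}
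\ell^2s\le\mu+\ell'p-\tfrac34p^2\,,\qquad0\le\ell^2\Theta+\tfrac12p^2\le\tfrac13\mu\,.
\end{equation*}
If $0\le p\le\frac23\mu$, then $\ell^2s\le\frac53\mu$ and $|\ell^2\Theta|\le\frac13\mu$. The left-hand side of Eq.~(\ref{need}) is at most $(\frac{25}9+\frac1{12})\mu^2<3\mu^2$. If $p<0$, then $\ell^2s\le\mu$, while Eq.~(\ref{spos}) gives $p^2<\frac43\mu$ and hence $|\ell^2\Theta|\le\frac23\mu$. The left-hand side is then at most $\frac43\mu^2$. In both cases Eq.~(\ref{need}) fails.

No location is left for the minimum, so Eq.~(\ref{hyp}) cannot hold throughout the shell. Since $\dot\chi=\dot\phi$, this proves Eq.~(\ref{local}).

\end{document}
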